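# A short proof of the Hardy inequality in globally twisted waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** Briet, Hammedi and Krejčiřík proved that slightly speeding up a small constant twist of a tube with a non-circular $C^4$ cross-section produces a Hardy inequality. We give a one-page proof. A single Cauchy–Schwarz estimate shows that the mixed term in the energy can be deleted at the cost of a constant factor, and what remains is one-dimensional. The proof needs neither smallness of the constant twist nor regularity of the boundary. A separate example shows that a bound on the speed-up cannot be omitted, which disproves a conjecture of those authors in its stated generality.

## 1. Known results and what is new

Let $\omega\subset\mathbb R^2$ be bounded, open and connected, and let $a=\sup_{y\in\omega}|y|$. For a Lipschitz function $\theta:\mathbb R\to\mathbb R$, the twisted tube is
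$$
\Omega=\{(s,R_{\theta(s)}y): s\in\mathbb R,\ y\in\omega\},\qquad
R_\theta=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}.
$$
We write $\theta'=\beta+\varepsilon$, with $\beta\in\mathbb R$ and $\varepsilon\in L^\infty(\mathbb R)$. The angular derivative $u_\tau=\partial_\tau u=y_2\,\partial_{y_1}u-y_1\,\partial_{y_2}u$ satisfies $|u_\tau|\le a|\nabla_y u|$ in $\omega$. For $b\in\mathbb R$ put
$$
\lambda(b)=\min\Big\{\int_\omega \big(|\nabla_y u|^2+b^2|u_\tau|^2\big)\,dy:\ u\in H^1_0(\omega),\ \|u\|_{L^2(\omega)}=1\Big\}. \tag{1}
$$
If $\varepsilon=0$, the spectrum of the Dirichlet Laplacian in $\Omega$ is $[\lambda(\beta),\infty)$ [EK, BKRS]. We study the Hardy inequality
$$
\int_\Omega|\nabla\Psi|^2\,dx-\lambda(\beta)\int_\Omega|\Psi|^2\,dx\ \ge\ c\int_\Omega\frac{|\Psi|^2}{1+x_1^2}\,dx
\qquad\text{for all }\Psi\in H^1_0(\Omega), \tag{H}
$$
with $c>0$. It implies the same inequality with the weight $(1+|x|^2)^{-1}$.

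### Previous results

For $\beta=0$, inequality (H) is due to Ekholm, Kovařík and Krejčiřík [EKK]; see also [KZ]. For $\beta\ne0$, Exner and Kovařík [EK] showed that locally slowing down the twist creates an eigenvalue below $\lambda(\beta)$. Briet, Hammedi and Krejčiřík treated the opposite sign.

**Theorem A** ([BHK, Theorem 1]). *Suppose that $\omega$ has $C^4$ boundary and is not rotationally invariant about the origin. Let $\beta\varepsilon\ge0$ and $\beta\varepsilon\not\equiv0$. There are positive constants $\beta^*(\omega)$ and $\varepsilon^*(\beta,\varepsilon,\omega)$ such that (H), with the weight $(1+|x|^2)^{-1}$, holds whenever $|\beta|\le\beta^*$ and $\|\varepsilon\|_\infty\le\varepsilon^*$.*

Their proof requires $4\|\varepsilon\|_\infty<|\beta|<2/(a\sqrt{23})$, which forces $a^2\|\beta\varepsilon\|_\infty<1/23$. It also requires a further, non-explicit smallness condition. In the larger range $a^2\|\beta\varepsilon\|_\infty<2$ they obtain a local inequality, whose weight vanishes wherever $\varepsilon$ does [BHK, Theorem 2].

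I know of no other proof of Theorem A. Related later work concerns weak-coupling asymptotics of eigenvalues and resonances [BMPP], and soft waveguides [ES], where a Hardy inequality is proved for $\beta=0$.

### New results

**Theorem 1.** *Let $\omega$ be a bounded connected open set whose closure is not rotationally invariant about the origin. If*
$$
\beta\varepsilon\ge0\qquad\text{and}\qquad 0<a^2\|\beta\varepsilon\|_\infty<2,
$$
*then (H) holds with some $c>0$.*

Theorem 1 contains Theorem A. Indeed, a $C^4$ domain is the interior of its closure, so it is rotationally invariant if its closure is. One may then take any $\beta^*$ and $\varepsilon^*=1/(a^2|\beta|)$.

The main contribution is the proof, which is given in full in Section 2 and compared with the original in Section 3. Section 4 is independent of the proof and shows that the upper bound on $\beta\varepsilon$ cannot simply be dropped.

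The proof uses two textbook facts.

* **Ground state** [GT, Theorem 8.38 and Corollary 8.11]. The minimum in (1) is attained by a function $\chi_b\in H_0^1(\omega)$ that is smooth and strictly positive inside $\omega$. It solves $(-\Delta_y-b^2\partial_\tau^2)\chi_b=\lambda(b)\chi_b$. No boundary regularity is needed.
* **Hardy's inequality** [HLP, Theorem 327], applied on both half-lines. For real $f\in C_c^\infty(\mathbb R)$,
$$\int_{\mathbb R} \frac{(f(s)-f(0))^2}{s^2}\,ds\le4\int_{\mathbb R} f'^2\,ds .$$

## 2. Proof of Theorem 1

Replacing $s$ by $-s$ if necessary, assume $\beta>0$ and $\varepsilon\ge0$. Put $m=\|\varepsilon\|_\infty$ and define $\gamma>0$ by
$$
\gamma^2=\frac{\beta^2}{a^{-2}+\beta^2}+\frac{m}{2\beta+m}
=1-\frac{\beta\,(2-a^2\beta m)}{(1+a^2\beta^2)(2\beta+m)}.
$$
The hypothesis $a^2\beta m<2$ says exactly that $\gamma<1$.

Let $\psi(s,y)=\Psi(s,R_{\theta(s)}y)$. This change of variables preserves volume and identifies $H_0^1(\Omega)$ with $H^1_0(\mathbb R\times\omega)$. By density, and by separating real and imaginary parts, we may take $\psi\in C_c^\infty(\mathbb R\times\omega)$ real. Unmarked integrals and norms in this section are over $\mathbb R\times\omega$. By the chain rule, the left side of (H) is
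$$
Q[\psi]=\int\Big((\psi_s-\theta'\psi_\tau)^2+|\nabla_y\psi|^2-\lambda(\beta)\psi^2\Big)=\|\psi_s\|^2+T-2M,
$$
where the transverse energy $T$ and the mixed term $M$ are
$$
T=\int\Big(|\nabla_y\psi|^2+\theta'^2\psi_\tau^2-\lambda(\beta)\psi^2\Big),\qquad M=\int\theta'\psi_s\psi_\tau .
$$

**Step 1: deleting the mixed term.** Write $\psi=\chi\phi$, where $\chi=\chi_\beta(y)$ and $\phi\in C_c^\infty(\mathbb R\times\omega)$. For $D=\partial_{y_1},\partial_{y_2},\partial_\tau$ we have $(D\psi)^2=\chi^2(D\phi)^2+D\chi\,D(\chi\phi^2)$. Testing the equation for $\chi$ against $\chi\phi^2$ therefore gives
$$
\begin{aligned}
T&=\int\Big(\chi^2|\nabla_y\phi|^2+\beta^2(\chi\phi_\tau)^2+(\theta'^2-\beta^2)\psi_\tau^2\Big)\\
&\ge\int\Big((a^{-2}+\beta^2)(\chi\phi_\tau)^2+\varepsilon(2\beta+\varepsilon)\psi_\tau^2\Big).
\end{aligned} \tag{2}
$$
Next, $\theta'\psi_\tau=\beta\phi\chi_\tau+\beta\chi\phi_\tau+\varepsilon\psi_\tau$. The product $\psi_s\,\phi\chi_\tau=\frac12\partial_s(\phi^2\chi\chi_\tau)$ has integral zero, so
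$$
M=\int\psi_s\,(\beta\chi\phi_\tau+\varepsilon\psi_\tau).
$$
The Cauchy–Schwarz inequality in $\mathbb R^2$ gives, pointwise,
$$
(\beta\chi\phi_\tau+\varepsilon\psi_\tau)^2\le
\Big(\frac{\beta^2}{a^{-2}+\beta^2}+\frac{\varepsilon}{2\beta+\varepsilon}\Big)
\Big((a^{-2}+\beta^2)(\chi\phi_\tau)^2+\varepsilon(2\beta+\varepsilon)\psi_\tau^2\Big). \tag{3}
$$
The first factor is at most $\gamma^2$, and by (2) the second has integral at most $T$. Hence
$$
2|M|\le2\gamma\|\psi_s\|\sqrt T\le\gamma\big(\|\psi_s\|^2+T\big).
$$
Applying definition (1) with $b=\theta'(s)$ on each cross-section, we conclude that
$$
Q[\psi]\ \ge\ (1-\gamma)\big(\|\psi_s\|^2+T\big)\ \ge\ (1-\gamma)\int\big(\psi_s^2+W(s)\,\psi^2\big), \tag{4}
$$
where
$$
W(s)=\lambda(\beta+\varepsilon(s))-\lambda(\beta).
$$
Since $\lambda$ is nondecreasing on $[0,\infty)$, the function $W$ is measurable, bounded and nonnegative.

**Step 2: $W$ is not zero.** For $b>\beta$, using $\chi_b$ as a trial function for $\lambda(\beta)$ gives
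$$
\lambda(b)-\lambda(\beta)\ge(b^2-\beta^2)\,\|\partial_\tau\chi_b\|^2_{L^2(\omega)}.
$$
If $\partial_\tau\chi_b$ vanished, the zero extension of $\chi_b$, which lies in $H^1(\mathbb R^2)$, would be rotationally invariant. So would its support $\overline\omega$, contrary to hypothesis. Thus $W>0$ wherever $\varepsilon>0$, and we can fix $L$ with
$$
w:=\int_{-L}^LW\,ds>0 .
$$

**Step 3: one dimension.** Let $f\in C_c^\infty(\mathbb R)$ be real. For $|s|\le L$ we have $f(0)^2\le2f(s)^2+2L\int_{\mathbb R} f'^2$. Averaging over $[-L,L]$ with the weight $W$ gives
$$
f(0)^2\le\frac2w\int_{\mathbb R} Wf^2+2L\int_{\mathbb R} f'^2 .
$$
From $f^2\le2(f-f(0))^2+2f(0)^2$ and Hardy's inequality we now get
$$
\int_{\mathbb R}\frac{f^2}{1+s^2}\ \le\ 8\int_{\mathbb R} f'^2+2\pi f(0)^2\ \le\ (8+4\pi L)\int_{\mathbb R} f'^2+\frac{4\pi}{w}\int_{\mathbb R} Wf^2 .
$$
Apply this to $f=\psi(\cdot,y)$, integrate over $y\in\omega$, and use (4). This proves (H) with
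$$
c=\frac{1-\gamma}{\max\{8+4\pi L,\ 4\pi/w\}}. \qquad\blacksquare
$$

## 3. Comparison with the original proof

Several ingredients above are known. The substitution $\psi=\chi\phi$ is classical and is used for twisted tubes in [EK, BKRS, BHK]. The vanishing integral in Step 1 appears in [BHK, Section 3.3]. The first summand of $\gamma^2$ is the constant in the effective-mass bound for constant twist [BKRS, Theorem 3.1]. The idea of combining a positive transverse eigenvalue with the one-dimensional Hardy inequality goes back to [EKK].

The new ingredient is the estimate (3) and the resulting comparison (4). The point is to leave the term $(\theta'^2-\beta^2)\psi_\tau^2$ unexpanded and to bound the mixed term by a fraction of the *whole* remaining energy. The substitution $\psi=\chi\phi$ can then be undone, and the only transverse problem left is (1) itself.

In [BHK, Sections 3.6–3.9], the energy is instead expanded into eleven terms, which are estimated with four auxiliary parameters. This leads to a new transverse operator, whose potential
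$$
\Delta\chi/\chi+\mathrm{const}\cdot(\chi_\tau/\chi)^2
$$
is singular at the boundary. To show that this operator has compact resolvent, that proof uses:

* $H^4$ regularity of $\chi$ up to the boundary, and a Sobolev embedding;
* the boundary estimate $\chi\ge \mathrm{const}\cdot\operatorname{dist}(\cdot,\partial\omega)$;
* a Hardy inequality for the distance to $\partial\omega$;
* a stability theorem for form-bounded perturbations.

A Neumann eigenvalue problem on an interval and a cut-off argument then finish it. None of these steps is needed in Section 2. The $C^4$ hypothesis, the bound on $\beta$ and the non-explicit smallness condition disappear as well.

## 4. Complement: a bound on the speed-up is needed

Conjecture 1 of [BHK] asserts that $\beta\varepsilon\ge0$ and $\varepsilon\not\equiv0$ suffice for a Hardy inequality with some nontrivial nonnegative weight. In fact, even $Q\ge0$ can fail.

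**Proposition 2.** *For every $\beta>0$ there are a smooth bounded connected $\omega$ that is not rotationally invariant, a bounded compactly supported $\varepsilon\ge0$, and $\psi\in H^1_0(\mathbb R\times\omega)$ such that $Q[\psi]<0$.*

The idea is that a quick, almost complete forward turn imitates a small backward turn. In this way a speed-up can imitate the binding slow-down of [EK]. We first do this on a cylinder and then realise the cylinder by a thin annular tube.

*Proof.* **A model on the cylinder.** On $\mathbb T=\mathbb R/2\pi\mathbb Z$ let $g(\tau)=2+\cos\tau$ and $V=(1+\beta^2)g''/g$. Integration by parts shows that, for real $v\in C^\infty(\mathbb T)$,
$$
\int_{\mathbb T}\big((1+\beta^2)v'^2+Vv^2\big)=(1+\beta^2)\int_{\mathbb T} g^2\big((v/g)'\big)^2\ge0. \tag{5}
$$
For a real compactly supported Lipschitz function $u(s,\tau)=U(s,\tau+\theta(s))$ on $\mathbb R\times\mathbb T$, set
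$$
\begin{aligned}
E_\theta[u]&=\iint\big((u_s-\theta'u_\tau)^2+u_\tau^2+Vu^2\big)\,ds\,d\tau\\
&=\iint\big(U_s^2+U_\tau^2+V(\tau-\theta(s))\,U^2\big)\,ds\,d\tau .
\end{aligned}\tag{6}
$$
Let $\theta_0'=0$ on $(0,1)$ and $\theta_0'=\beta$ elsewhere. Take $u_0=f(s)g(\tau)$, where $f\in C_c^\infty(\mathbb R)$ equals $1$ on $[0,1]$. Then
$$
E_{\theta_0}[u_0]=\int_{\mathbb R} f'^2\int_{\mathbb T} g^2-\beta^2\int_{\mathbb T} g'^2 .
$$
Choose $f$ so slowly varying that this is negative, and fix $U(s,\tau)=u_0(s,\tau-\theta_0(s))$.

For integers $n>\beta/(2\pi)$ define $\theta_n$ by $\theta_n(0)=\theta_0(0)$ and $\theta_n'=\beta+\varepsilon_n$, where
$$
\varepsilon_n=n^2\Big(2\pi-\frac\beta n\Big)\sum_{k=1}^n\mathbf 1_{(k/n-1/n^2,\;k/n)}\ \ge0 .
$$
Then $\theta_n-\theta_0=2\pi k$ at $s=k/n$ for $0\le k\le n$. Hence $\theta_n-\theta_0$ lies within $\beta/n$ of $2\pi\mathbb Z$ outside a subset of $\mathbb R$ of measure $1/n$. By the second line of (6), the functions $u_n=U(s,\tau+\theta_n(s))$ satisfy $E_{\theta_n}[u_n]\to E_{\theta_0}[u_0]$. Fix $\theta=\theta_n$ and $u=u_n$ with $E_\theta[u]<0$.

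**A thin annulus.** Use polar coordinates $y=(r\cos\tau,-r\sin\tau)$, which agree with our notation $\partial_\tau$. For large $N$ put
$$
h(\tau)=\frac{\pi}{\sqrt{N^2+V(\tau)}},\qquad \omega=\{1<r<1+h(\tau)\}.
$$
This domain is smooth, connected and not rotationally invariant. On it, $r=1+O(N^{-1})$. For $\psi=r^{-1/2}v$ vanishing on the boundary, we have $\psi^2\,dy=v^2\,dr\,d\tau$ and
$$
\int_\omega|\nabla_y\psi|^2\,dy=\iint\Big(v_r^2-\frac{v^2}{4r^2}+\frac{v_\tau^2}{r^2}\Big)\,dr\,d\tau. \tag{7}
$$

We first bound $\lambda(\beta)$ from below. Let $v\in C_c^\infty(\omega)$ be real and extended by zero. On each radial segment, whose length is $h(\tau)$,
$$
\int v_r^2\,dr\ge(N^2+V)\int v^2\,dr .
$$
On each circle of radius $r\ge1$, (5) gives
$$
(r^{-2}+\beta^2)\int v_\tau^2\,d\tau\ge r^{-2}(1+\beta^2)\int v_\tau^2\,d\tau\ge-r^{-2}\int Vv^2\,d\tau .
$$
Since $(1-r^{-2})V=O(N^{-1})$ on $\omega$, these bounds and (7) yield
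$$
\lambda(\beta)\ge N^2-\tfrac14-O(N^{-1}). \tag{8}
$$

Now take
$$
\psi=r^{-1/2}\,u(s,\tau)\,e(r,\tau),\qquad e=\sqrt{2/h}\,\sin\big(\pi(r-1)/h\big).
$$
This function is Lipschitz, has bounded support and vanishes on the boundary, so it belongs to $H_0^1(\mathbb R\times\omega)$. Since $h'/h=O(N^{-2})$, we have, uniformly in $\tau$,
$$
\int e^2\,dr=1,\qquad \int e_r^2\,dr=N^2+V,\qquad \int e_\tau^2\,dr=O(N^{-4}).
$$
The functions $\theta$ and $u$ do not depend on $N$. Hence (7) and (8) give
$$
Q[\psi]=E_\theta[u]+\Big(N^2-\tfrac14-\lambda(\beta)\Big)\iint u^2\,ds\,d\tau+O(N^{-1})\le E_\theta[u]+O(N^{-1}),
$$
which is negative for large $N$. $\blacksquare$

This example does not decide the conjecture for simply connected cross-sections. We also do not claim that the constant $2$ in Theorem 1 is optimal.
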